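# Self-sustained oscillations and non-universal photon saturation of interacting fermions in a dissipative cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fermi-Hubbard model coupled to a lossy cavity, in the approach where fluctuations around the mean field set the temperature of the atoms. We obtain two changes to its steady state diagram. First, the stability criterion used so far must be supplemented by a condition on the adiabatic susceptibility. At half filling and weak tunneling this opens a region of self-sustained oscillations. There the atoms cool in the normal phase, self-organize abruptly, heat up and lose their order again, with a period proportional to the volume. Second, we compute the saturated photon density at strong pumping in closed form, for arbitrary tunneling, interaction, filling, detuning and loss. It exceeds the previously derived universal value at every nonzero interaction, by a factor that can be arbitrarily large. Both results hold in every dimension, with estimates uniform in the system size.

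## I. Introduction

Transversely pumped atoms in an optical cavity can self-organize into a density wave that scatters light into the cavity mode [1]. Mean-field theory describes this transition but leaves the stationary atomic state undetermined. Bezvershenko *et al.* showed that the fluctuations of the coupling select a temperature through an energy balance [2].

Tolle *et al.* applied this method to the Fermi-Hubbard model and found a fluctuation-induced bistability [3]. They then mapped out the steady state diagram [4], which consists of normal, self-organized and bistable regions. They also found that the photon density saturates at strong pumping, with the value $n(2-n)/4$ at filling $n$ for $U=0$ and the value $n(1-n)/2$ for $U=\infty$. Later work extended the bistability to other models and studied its formation with rate equations [5]. The thermal ansatz has been examined at weak interaction [6].

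In this work we show that the diagram also contains an oscillating regime (Theorem 1). We further determine the saturated photon density at all finite interaction strengths and tunneling amplitudes (Theorem 2). Like Refs. [2–4], we assume that the atoms thermalize and we use the energy transfer rate of Ref. [2]. Our theorems concern the resulting equations, which we analyze with controlled errors.

Several ingredients are known. The atomic limit at half filling is a mean-field Blume-Capel model, whose microcanonical and canonical transitions differ [7,8]. Slow feedback around a first-order transition is a standard route to oscillations; see Ref. [11] for a recent quantum example. Limit cycles also occur in the mean-field dynamics of other cavity systems [9,10], whereas the cycle found here is driven by fluctuations. Cooling by second-order hopping near $U\approx\delta$ was identified in Refs. [2,4], and we compute its exact effect at strong pumping.

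The paper is organized as follows. Section II defines the model. Section III develops the stability analysis and the estimates for the energy transfer. Section IV describes the self-consistent states at half filling, and Sec. V presents the two results. The longer proofs are given in the appendices.

## II. Setup and Model

We set $\hbar=k_B=1$. The lattice is periodic and hypercubic, with sublattices $A,B$ and $V=L^d$ sites, where $L\ge6$ is even. The filling is $n=\langle N\rangle/V\in(0,2)$. The dynamics is

$$
\dot\rho=-i[H,\rho]+\Gamma\big(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\big),\qquad
H=H_{\rm FH}+\delta\,a^\dagger a-\frac{g}{\sqrt V}(a+a^\dagger)\Delta . \tag{1}
$$

Here $\Delta=N_A-N_B$ is the imbalance and $H_{\rm FH}=K+UD$, with

$$
K=-J\sum_{\langle j,l\rangle,\sigma}(c^\dagger_{j\sigma}c_{l\sigma}+{\rm H.c.}),\qquad D=\sum_jn_{j\uparrow}n_{j\downarrow}.
$$

We take $J,\delta,\Gamma>0$ and $U\ge0$, and we abbreviate

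$$
R^2=\delta^2+\frac{\Gamma^2}{4},\quad \Lambda=\frac{2g^2\delta}{R^2},\quad
\ell(\omega)=\frac1{(\omega+\delta)^2+\Gamma^2/4},\quad \Pi(\omega)=\frac1{\ell(\omega)\ell(-\omega)} .
$$

## III. Methods

### A. Mean field with fluctuations

Let $m=\langle\Delta\rangle/V$, $e=\langle H_{\rm FH}\rangle/V$ and $h=g\langle a+a^\dagger\rangle/\sqrt V$. At the mean-field level the atoms evolve with the ionic Hubbard Hamiltonian $H_{\rm eff}=H_{\rm FH}-h\Delta$, whose sublattice offset is $\varepsilon=2h$. Eliminating the second cavity quadrature gives

$$
\ddot h+\Gamma\dot h+R^2h=R^2\Lambda m. \tag{2}
$$

A *self-consistent state* is a Gibbs state of $H_{\rm eff}$ that satisfies $h=\Lambda m$. Its inverse temperature is $\beta=1/T>0$, and a chemical potential fixes $n$. It is *normal* if $h=0$ and *ordered* otherwise; by symmetry we take $h\ge0$. Its photon density is

$$
n_{\rm ph}=\frac{g^2m^2}{R^2}=\frac{m\varepsilon}{4\delta}. \tag{3}
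$$

Let $s$ be the entropy per site, and let $E=e-\Lambda m^2/2$. Along a curve of self-consistent states one has $dE=de-h\,dm=T\,ds$. The heat supplied by the fluctuations is [2–4]

$$
V\frac{dE}{dt}=g^2\Gamma\,Q,\qquad Q=\frac1V\sum_{j,k}p_k\,|\Delta_{jk}|^2\,\omega_{jk}\,\ell(\omega_{jk}). \tag{4}
$$

The sum runs over eigenstates of $H_{\rm eff}$ with Gibbs weights $p_k$ and energy differences $\omega_{jk}=E_j-E_k$. A *steady state* is a self-consistent state with $Q=0$.

### B. Stability analysis and slow dynamics

Equation (4) acts on times of order $V$. On shorter times the fluctuations cannot readjust the temperature, and the relevant response is the adiabatic susceptibility $\chi_S=(\partial m/\partial h)_{s,n}$.

**Proposition 1.** *Consider the mean-field dynamics.*

*(a) If it carries a self-consistent state with values $(E,s)$, after an infinitesimal perturbation, to one with values $(E',s')$, then $E'\le E$ and $s'\ge s$.*

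*(b) A self-consistent state with $\Lambda\chi_S<1$ is Lyapunov stable in $(m,h,\dot h)$.*

*(c) If the atoms thermalize, a state with $\Lambda\chi_S>1$ is linearly unstable.*

*Proof.* We use the energy-Casimir method [12]. Since $\frac{d}{dt}(e-hm)=-m\dot h$, Eq. (2) implies

$$
\mathcal E=e-\frac{\Lambda m^2}{2}+\frac{(h-\Lambda m)^2}{2\Lambda}+\frac{\dot h^2}{2\Lambda R^2},\qquad
\dot{\mathcal E}=-\frac{\Gamma\dot h^2}{\Lambda R^2}\le0. \tag{5}
$$

The atomic von Neumann entropy is conserved, and a Gibbs state maximizes the entropy at given $(e,m,n)$. This proves (a).

Let $e(s,m)$ be the least energy compatible with $s$, $m$ and $n$. Then $e(t)\ge e(s,m(t))$, with $\partial_me=h$ and $\partial_m^2e=1/\chi_S$. If $\Lambda\chi_S<1$, the function $e(s,m)-\Lambda m^2/2$ has a strict local minimum at the given state. Equation (5) then proves (b).

For (c), a mode growing as $e^{\Omega t}$ obeys $1+(\Omega^2+\Gamma\Omega)/R^2=\Lambda\chi(i\Omega)$, where $\chi$ is the Kubo susceptibility of $m$. The right side vanishes as $\Omega\to\infty$. In a large thermalizing system it tends to $\Lambda\chi_S$ as $\Omega\to0$ [13]. Hence there is a root $\Omega>0$. ∎

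The long-time dynamics is therefore governed by two rules.

- **Drift.** A self-consistent state with $\Lambda\chi_S<1$ follows Eq. (4).
- **Jump.** At the end of such a branch, the system relaxes to another self-consistent state with $\Lambda\chi_S<1$, in a time negligible compared with the drift.

The second rule applies the thermalization assumption to a state that has become unstable. We do not assume which state is reached. We use only the constraints of Proposition 1(a).

A steady state is *stable* if $\Lambda\chi_S<1$ and it attracts the drift. To compare with Ref. [4], denote derivatives at fixed $h$ and $n$ by a subscript $\beta$, and note that $s_\beta<0$. Let $\chi_Q$ be $dm/dh$ at constant $Q$. The criterion of Refs. [3,4] is $\Lambda\chi_Q<1$. Differentiating $h=\Lambda m$ along an ordered branch gives

$$
\frac{dE}{dh}=T\frac{s_\beta}{m_\beta}\Big(\frac1\Lambda-\chi_S\Big),\qquad
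\frac{dQ}{dh}=\frac{Q_\beta}{m_\beta}\Big(\frac1\Lambda-\chi_Q\Big). \tag{6}
$$

For $Q_\beta>0$, a nondegenerate ordered steady state is thus stable exactly when both $\Lambda\chi_Q<1$ and $\Lambda\chi_S<1$ hold. The earlier criterion is necessary, and Sec. V A shows that it is not sufficient.

### C. Energy transfer in large systems

For operators that conserve $N$, we use the connected Duhamel product per site,

$$
(X,Y)=\frac1V\Big[\int_0^1\!d\tau\,\big\langle X^\dagger e^{-\tau\beta H_{\rm eff}}Ye^{\tau\beta H_{\rm eff}}\big\rangle-\langle X^\dagger\rangle\langle Y\rangle\Big],\qquad \|X\|^2=(X,X).
$$

The map $\mathcal L=[H_{\rm eff},\,\cdot\,]$ is self-adjoint for this product. Write $K=K_++K_-$ with $[\Delta,K_\pm]=\pm2K_\pm$, and set $I=\mathcal L\Delta=2(K_--K_+)$. Pairing the terms $(j,k)$ and $(k,j)$ in Eq. (4) gives

$$
Q=\tfrac12\big(I,\varphi(\mathcal L)I\big),\qquad
\varphi(\omega)=\frac{\beta(\omega^2+R^2)-2\delta\,\beta\omega\coth(\beta\omega/2)}{\Pi(\omega)} . \tag{7}
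$$

We rely on the cluster expansion of Ueltschi (Ref. [14], Theorem 2.1 and Sec. 3). Suppose that $\beta$ times the strength of the finite-range intersite terms is below a constant, while the on-site terms are arbitrary. Then $V^{-1}\ln Z$ is given by an expansion that converges uniformly in $V$ and is analytic in the parameters.

Duhamel products are second derivatives of $V^{-1}\ln Z$ with respect to sources. Thermodynamic functions, and products of fixed sums of local operators, are therefore analytic and bounded uniformly in $V$. This holds for small $\beta J$ and bounded $\beta U$, $\beta h$.

At half filling the chemical potential is $U/2$. We put $x=\beta U/2$, $y=\beta h$ and $w=e^{-x}\cosh y$. The next lemma gives the weak tunneling rate, of the form derived in Refs. [3,4], with an error bound.

**Lemma 1.** *For $n=1$, uniformly in $V$ and for bounded $\beta,h$,*

$$
Q=\frac{2dJ^2e^{-x}}{(1+w)^2}\,P+O(J^3),\qquad P=2F(\varepsilon)+e^{y}F(U-\varepsilon)+e^{-y}F(U+\varepsilon), \tag{8}
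$$

*where $F(\omega)=[e^{\beta\omega/2}\ell(\omega)-e^{-\beta\omega/2}\ell(-\omega)]/\omega$.*

*Proof.* Split $I$ into six parts $I_\alpha$ with definite changes of $\Delta$ and $D$. They are eigenoperators of $[UD-h\Delta,\cdot\,]$, with frequencies $\omega_\alpha\in\{\pm\varepsilon,\pm(U-\varepsilon),\pm(U+\varepsilon)\}$. Hence $\|(\mathcal L-\omega_\alpha)I_\alpha\|=\|[K,I_\alpha]\|=O(J^2)$.

Since $\varphi$ is Lipschitz, the spectral theorem gives $Q=\frac12\sum_\alpha\varphi(\omega_\alpha)(I,I_\alpha)+O(J^3)$. To the same accuracy, the products can be evaluated in the Gibbs state at $J=0$.

In that state an $A$ site is empty, singly occupied with a given spin, or doubly occupied with weights $e^{-x-y}$, $1$ and $e^{-x+y}$. The normalization is $Z_1=2(1+w)$, and $y\to-y$ on $B$. A hop of frequency $\omega$ on one of the $dV$ bonds contributes $4J^2F(\omega)/V$ times the geometric mean of its initial and final probabilities. Summed over spins and occupations, these means are $4e^{-x}/Z_1^2$, $2e^{-x+y}/Z_1^2$ and $2e^{-x-y}/Z_1^2$ for $\omega=\varepsilon$, $U-\varepsilon$ and $U+\varepsilon$. ∎

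## IV. Self-consistent states of the half-filled ionic Hubbard model

For $U>0$ we measure the pump power by

$$
\gamma=\frac{2\Lambda}{U}=\frac{4g^2\delta}{UR^2}.
$$

Let $x_t\approx1.034$ be the root of $6x-2x^2=3(1+e^{-x})$ in $(1.03,1.04)$, and let $\gamma_t=(1+e^{x_t})/x_t\approx3.687$. This is the microcanonical tricritical point of the atomic limit, the analogue of the point found in Ref. [7]. Below $\gamma_t$ the ordered branch folds back in energy.

**Lemma 2.** *Let $n=1$ and $3.62\le\gamma<\gamma_t$. The following holds at $J=0$ and for all sufficiently small $J$, uniformly in $V$.*

*(a) The normal states satisfy $\Lambda\chi_S<1$ for $\beta<\beta_1$ and lose stability at $\beta_1$. We denote their energy and entropy there by $E_1,s_1$.*

*(b) All ordered states with $s\ge s_1$ lie on a single arc $0<\varepsilon\le\varepsilon_b$, which branches off at $\beta_1$. At its end $s=s_1$ and $E<E_1$.*

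*(c) The arc has one fold $\varepsilon_s\in(0,\varepsilon_b)$. Below it, $\Lambda\chi_S>1$ and $E,s$ increase with $\varepsilon$. Above it, $\Lambda\chi_S<1$ and $E,s$ decrease.*

*At $J=0$, moreover, $\varepsilon_b<U$, and $0.95<x<1.15$ on the arc.*

The proof is in Appendix A. At $J=0$, the quantities $\beta_1U$, $\varepsilon_s/U$ and $\varepsilon_b/U$ depend only on $\gamma$.

## V. Results

### A. Half filling: self-sustained oscillations

**Theorem 1.** *Let $n=1$ and $3.62\le\gamma<\gamma_t$, in any dimension. Assume that, for the states at $J=0$,*

$$
F(0)+F(U)<0\ \text{ at }\beta_1,\qquad P>0\ \text{ on the arc }\varepsilon_s\le\varepsilon\le\varepsilon_b . \tag{9}
$$

*Then there is $J_0>0$, independent of $V$, with the following property. For $0<J<J_0$, a trajectory that starts in any normal state with $\beta<\beta_1$ never reaches a steady state. It repeats four stages indefinitely:*

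1. *The normal state cools until $\beta=\beta_1$.*
2. *It jumps to an ordered state with $\varepsilon_s<\varepsilon\le\varepsilon_b$.*
3. *The ordered state absorbs heat until $\varepsilon=\varepsilon_s$.*
4. *It jumps back to a normal state with $\beta<\beta_1$.*

*The duration of a cycle lies between two positive constants times $V/J^2$. Condition (9) holds, in particular, if*

$$
R^2\le\delta U,\qquad 2\delta<\omega_*\tanh(0.95\,\omega_*/U),\qquad \omega_*=\min(\varepsilon_s,\,U-\varepsilon_b). \tag{10}
$$

Since $\omega_*>0$ depends only on $\gamma$ and $U$, these conditions hold on an open set of parameters for every $\gamma$ in the window.

*Proof.* Each $F(\omega)$ increases with $\beta$. The first condition in (9) therefore gives $P<0$ for all normal states with $\beta\le\beta_1$. By Lemma 1 and compactness, $Q/J^2$ is then negative and bounded away from zero on these states for small $J$. In the same way, it is positive and bounded away from zero on the arc $[\varepsilon_s,\varepsilon_b]$. By Lemma 2(a,c), this gives stages 1 and 3.

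The jump from $\beta_1$ ends in a state with $E\le E_1$ and $s\ge s_1$, by Proposition 1(a). No other normal state satisfies both inequalities. By Lemma 2(b,c), the admissible end states form a nonempty closed subinterval of $(\varepsilon_s,\varepsilon_b]$. This is stage 2.

The fold has values $E_s>E_1$ and $s_s>s_1$, and every other ordered state has smaller entropy. The jump from the fold must therefore end in a normal state with $s\ge s_s$, so that $\beta<\beta_1$. This is stage 4.

An admissible normal end state exists. The atomic state of largest entropy at a given $E$ is self-consistent. For $E$ slightly above $E_s$ its entropy exceeds $s_s$, so it is normal. By continuity, the normal state at $E_s$ has $s\ge s_s$.

Each drift stage covers an energy interval whose length is bounded above and below. The duration

$$
t_{\rm cyc}=\frac{V}{g^2\Gamma}\Big[\int_{\rm normal}\frac{|dE|}{|Q|}+\int_{\rm ordered}\frac{|dE|}{Q}\Big] \tag{11}
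$$

therefore has the stated order.

It remains to show that (10) implies (9). For $\omega>0$, the sign of $F(\omega)$ is that of $(\omega^2+R^2)\tanh(\beta\omega/2)-2\delta\omega$. It is positive whenever $\omega\tanh(\beta\omega/2)>2\delta$. On the arc $[\varepsilon_s,\varepsilon_b]$, all three frequencies in $P$ are at least $\omega_*$, and $\beta/2>0.95/U$. Thus $P>0$.

Next, $\omega_*<U/2$ implies $\delta<U/8$. At $\beta_1<2.3/U$ we have $F(0)=(\beta_1R^2-4\delta)/R^4$ and $F(U)\le2\sinh(1.15)/U^3<3/U^3$. Hence

$$
R^4\,[F(0)+F(U)]<2.3\,\delta-4\delta+3\delta^2/U<0. \qquad ∎
$$

The jumps always start from the same two states. If the outcome of a jump is determined by its starting state, the photon density is therefore exactly periodic after the first cycle.

**An explicit example.** Take $\gamma=3.62$. The elementary functions $x(y)$, $G$ and $\tilde s$ of Appendix A have the following values.

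| $y$ | $x(y)$ | Quantity evaluated |
|---|---|---|
| $0$ | $1.1399$ | $\tilde s=0.5538$ |
| $0.45$ | $1.0860$ | $G=0.013>0$ |
| $0.77$ | $1.0337$ | $\tilde s=0.5532<0.5538$ |

Since $\varepsilon/U=y/x$, it follows that $0.414\,U<\varepsilon_s<\varepsilon_b<0.745\,U$, so $\omega_*>U/4$. Condition (10) then holds for $\delta=U/40$ and all $\Gamma\le0.31\,U$. By Eq. (3), the photon density alternates between zero and values between $0.47$ and $1.54$. The oscillation is thus macroscopic.

**The enclosed steady state.** Along the unstable arc $0<\varepsilon<\varepsilon_s$, the rate $Q$ changes from negative to positive. The cycle therefore surrounds an ordered steady state.

Under (10) and for $J\to0$, this state has $Q_\beta>0$. This follows by differentiating $P$ and using $\partial_\beta F(\omega)>|\omega F(\omega)|/2$ together with $F(U-\varepsilon)>0$. Appendix A shows that $m_\beta>0$ as well. If the zero of $Q$ is simple, Eq. (6) gives $\Lambda\chi_Q<1$. The earlier criterion accepts this state, although it is unstable by Proposition 1(c).

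**Oscillations at threshold.** For $J\to0$, the normal steady state has the inverse temperature $\beta_0$ defined by $F(0)+F(U)=0$. Suppose that $x_t<\beta_0U/2<1.13$, which for $\delta\ll U$ corresponds to $R^2\approx1.85\,\delta U$. The critical coupling, given by $\beta_1=\beta_0$, then lies in the window of Theorem 1.

The first condition in (9) holds just above this coupling, and the second holds for small $\delta$. The cycle is therefore present immediately above threshold. This is a third scenario for self-organization, in addition to the continuous and bistable transitions of Ref. [4].

### B. Strong pumping: saturation of the photon density

We now allow any filling and any tunneling amplitude. As in the derivations of Refs. [2,4], we consider states whose temperature exceeds the atomic energy scales.

**Theorem 2.** *Fix $d,n,J,U,\delta,\Gamma$, and let $v=n(2-n)/4$. There is $b>0$ with the following property. For all sufficiently large $g$, a stable ordered steady state with $\beta(\varepsilon+U+J)\le b$ exists. As $g\to\infty$, every ordered steady state in this range satisfies, uniformly in $V$,*

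$$
n_{\rm ph}\to v(1+\eta),\qquad
\eta=\frac{(8d-6)\,v\,J^2U^2}{\big[(U-\delta)^2+\Gamma^2/4\big]\big[(U+\delta)^2+\Gamma^2/4\big]}, \tag{12}
$$

*together with $gm\to R\sqrt{v(1+\eta)}$ and $T/g^2\to4v\delta/R^2$.*

The proof is in Appendix B. For $U=0$ or $J\to0$, Eq. (12) reduces to the value $n(2-n)/4$ of Ref. [4]. The value $n(1-n)/2$ requires taking $U\to\infty$ first and is not the limit at any finite $U$.

The correction has a simple origin. A hop between the sublattices enters $\Delta$ with amplitude $J/\varepsilon$, but it couples only to the far tail of the cavity line. A second-order hop within a sublattice has the smaller amplitude $(J/\varepsilon)^2$, but its frequency $U$ stays finite. Both processes cool at order $\varepsilon^{-4}$, so neither becomes negligible as $g\to\infty$.

At the resonance $U=\delta$,

$$
\eta=\frac{(8d-6)\,v\,(J/\Gamma)^2}{1+\Gamma^2/16\delta^2},
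$$

which is unbounded as the cavity line narrows. For the parameters $d=1$, $n=1/2$, $U=\delta=8J$, $\Gamma=J$ used in Ref. [4], the saturated photon density rises by 37%. For $d=3$, $n=1$ and $\Gamma=J\ll\delta=U$, it rises by a factor of $5.5$. The leading temperature remains independent of $J$ and $U$.

## VI. Conclusions

We have shown that the fluctuations of a lossy cavity can keep interacting fermions in a permanent cycle of ordering and melting. The mean-field equations cannot sustain this motion, because they have the Lyapunov function (5). The cycle encloses a stationary solution whose instability is detected by the adiabatic susceptibility. We have also obtained the saturated photon density at finite interaction and tunneling, and found that it is not universal.

These results have limits. They rest on thermalization and on Eq. (4), and we have not derived them from the full Lindblad equation. Thermalization is slow for $J\ll U$ or $J\ll\varepsilon$, so large systems are required. The proven oscillation window spans about 2% in pump power, $J_0$ is not explicit, and the cycle may coexist with stable steady states. Theorem 2 does not exclude additional colder solutions. The rate equations of Ref. [5] would be a natural tool for testing whether the oscillations survive incomplete thermalization.

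## Appendix A: Proof of Lemma 2

**Atomic limit.** At $J=0$, the probability that a site is empty or doubly occupied is $q=w/(1+w)$. We have $m=q\tanh y$, $e=Uq/2$ and

$$
\tilde s\equiv s-\ln2=\ln(1+w)+q\,(x-y\tanh y).
$$

Differentiation gives

$$
\partial_x\tilde s=-q(1-q)(x-y\tanh y),\qquad
\partial_y\tilde s=q(1-q)\tanh y\,\Big[x-y\coth y-\frac{y\,e^{-x}}{\sinh y}\Big]. \tag{A1}
$$

We also need the ratio

$$
r(y)=-\frac{(y\coth y)'}{(y/\sinh y)'}=\frac{\sinh y\cosh y-y}{y\cosh y-\sinh y}.
$$

The Taylor coefficients of its numerator and denominator have the increasing ratios $4^k/2k$. Hence $r$ increases, from $r(0)=2$ to $r(1)<2.22$.

Because $r\ge2>e^{-x}$, the bracket in (A1) is at most $x-1-e^{-x}$, which is negative for $x\le1.15$. In this range $\tilde s$ decreases with $y$. The Maxwell relation $m_\beta=-T^2\partial_hs$ then gives $m_\beta>0$ for $h>0$.

**The ordered curve.** For $y>0$, the condition $h=\Lambda m$ reads

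$$
\Psi(x,y)\equiv\gamma x-\frac{y\,e^x}{\sinh y}-y\coth y=0 .
$$

For $x\le1.15$ we have $\partial_x\Psi>0$, since $e^{1.15}<3.62$. For $x\ge0.95$ and $0<y\le1$ we have $\partial_y\Psi>0$, since $e^{0.95}>r(1)$. Using $3.62\le\gamma<3.691$,

$$
\Psi(1.15,0)>1.15\gamma-4.159>0,\qquad \Psi(0.95,1)<0.95\gamma-3.513<0 .
$$

The solutions with $x\le1.15$ and $y\le1$ therefore form one decreasing curve $x(y)\in(0.95,1.15)$. The offset $\varepsilon=Uy/x$ increases along it.

The curve starts at $x_1=x(0)=\beta_1U/2$, which solves $(1+e^{x_1})/x_1=\gamma$. Normal states have $\Lambda\chi_S=\gamma x/(1+e^x)$, which proves (a). Moreover, $\gamma<\gamma_t$ implies $x_1>x_t$.

**The fold.** Regard $s$ as a function of $(q,m)$. Then

$$
\partial_qs=x=\ln\frac{1-q}{\sqrt{q^2-m^2}},\qquad -\partial_ms=y={\rm artanh}\frac mq .
$$

At fixed $E$, put $\sigma(m)=s(2E/U+\gamma m^2/2,\,m)$. At a self-consistent state, $\sigma''=\beta(\Lambda-1/\chi_S)$. Differentiating twice and using $\gamma m=y/x$ and $\gamma xq=y\coth y$ gives $q\sigma''=y^2G$, where

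$$
G(x,y)=\frac{y\coth y-1}{y^2}-\frac{e^{-x}\cosh y}{x^2}-C^2,\qquad C=\frac{\cosh y}{x}-\frac{\sinh y}{y}. \tag{A2}
$$

Thus $G$ has the sign of $\Lambda\chi_S-1$.

Consider the box $0.95\le x\le1.15$, $0\le y\le1$. The first term of $G$ equals $\sum_{k\ge1}2/(y^2+k^2\pi^2)$, so it decreases with $y$. From $0\le(\sinh y/y)'\le\frac13\sinh y$ we obtain $0\le\partial_yC\le\sinh y/x$. Consequently $xC\ge1-x\ge-0.15$. Since $e^{-x}>0.316$, for $y>0$ we find

$$
\partial_yG\le\frac{\sinh y}{x^2}\,(0.3-e^{-x})<0,\qquad
\partial_xG\ge\frac{\cosh y}{x^3}\big[(x+2)e^{-x}-0.3\big]>0 .
$$

Hence $G$ has a negative derivative along the curve. It starts from $G(x_1,0)>G(x_t,0)=0$ and ends below $G(1.15,1)<0.314-0.369<0$. It therefore has exactly one zero, and this zero is simple. Together with $m_\beta>0$ and Eq. (6), this gives the monotonicity claimed in (c).

**States of high entropy.** Let $\tilde s_\flat=\tilde s(1.15,0)=0.5516\ldots$. Since $x_1<1.15$, we have $\tilde s_\flat<s_1-\ln2$. Equation (A1) gives three bounds.

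- For $y\ge1$, maximizing over $x$ gives $\tilde s\le\ln(1+e^{-y\tanh y}\cosh y)<0.543$.
- For $y\le1$ and $x\ge1.15$, we have $\tilde s\le\tilde s(1.15,y)\le\tilde s_\flat$.
- On the curve with $0.9\le y\le1$, we have $\tilde s\le\tilde s(0.95,0.9)<0.550$.

All ordered states with $s\ge s_1$ therefore lie on the curve with $y<0.9$. The entropy first rises above $s_1$ and then returns to it, at an offset $\varepsilon_b<(0.9/0.95)\,U<U$. Integrating $ds=\beta\,dE$ by parts up to this point gives

$$
\beta(\varepsilon_b)\,[E(\varepsilon_b)-E_1]=\int(E-E_1)\,d\beta .
$$

If $E(\varepsilon_b)\ge E_1$, then $E>E_1$ inside the arc. The right side would be negative, since $\beta$ decreases, which is a contradiction. This proves (b).

**Finite tunneling.** Self-consistent states obey $h\le\Lambda$. On the compact set $0\le\beta\le2.3/U$, $0\le h\le\Lambda$, the thermodynamic functions and their derivatives converge to their $J=0$ forms, uniformly in $V$ (Sec. III C).

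The function $\Lambda m/h-1$ is analytic in $(\beta,h^2)$, and its $\beta$ derivative is nonzero on the curve. Along the curve, $(\Lambda\chi_S-1)/h^2$ is analytic, positive at $h=0$, and has one simple zero. These properties and the strict inequalities above persist for small $J$.

Finally, the entropy decreases with $\beta$ at fixed $h$. All states with $\beta\ge2.3/U$ thus have $\tilde s\le\tilde s_\flat+O(J)$, and hence $s<s_1$. ∎

## Appendix B: Proof of Theorem 2

Choose $b$ small enough for the cluster expansion to apply. All estimates below are uniform in $V$.

**Self-consistency.** The imbalance is odd in $h$, so $m=\beta h\,\Xi$. Here $\Xi$ is analytic in $(\beta h,\beta J,\beta U)$ at fixed $n$, and it equals the on-site density variance $2v$ at the origin. An ordered state satisfies

$$
\Lambda\beta\,\Xi=1. \tag{B1}
$$

Hence $\beta\to0$ as $g\to\infty$.

Put $\varphi_1=(\omega^2+R^2)/\Pi$. Using $2\le z\coth(z/2)\le2+z^2/6$ in Eq. (7), we obtain

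$$
2Q=\beta\,[1+O(\beta)]\,\big(I,\varphi_1(\mathcal L)I\big)-4\delta\,\big(I,\Pi(\mathcal L)^{-1}I\big). \tag{B2}
$$

Suppose that $\varepsilon$ stayed bounded along a sequence of steady states. Then $\|I\|$ would be bounded below and $\|\mathcal LI\|$ bounded above. A fixed part of the spectral weight of $I$ would lie in a fixed frequency interval, and Eq. (B2) would give $Q<0$. Therefore $\varepsilon\to\infty$.

**Operators that change the imbalance.** Call $X$ *charged* if it is a finite sum of $\varepsilon$-independent sums of local operators $X_k$ with $[\Delta,X_k]=kX_k$ and $k\ne0$. Then $\|(\mathcal L+kh)X_k\|=\|[H_{\rm FH},X_k]\|=O(1)$. Splitting the spectrum at $|\omega|=h$ and using $|k|\ge2$ gives

$$
\|f(\mathcal L)X\|\le O(1)\sup_{|\omega|>h}|f(\omega)|+O(1/h)\longrightarrow0 \tag{B3}
$$

for every fixed bounded function $f$ that vanishes at infinity.

**Heating term.** Direct commutation gives

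$$
\mathcal LK=\tfrac{\varepsilon}{2}I+U[D,K],\qquad \mathcal LI=2\varepsilon K+4M+U[D,I],\qquad M=[K_+,K_-]. \tag{B4}
$$

Both $K$ and $[D,K]$ are charged. The functions $\varphi_1^{1/2}$ and $\omega^2\varphi_1-1$ vanish at infinity. The first identity in (B4), together with (B3), therefore yields

$$
\varepsilon^2\big(I,\varphi_1(\mathcal L)I\big)=4\|K\|^2+o(1). \tag{B5}
$$

**Cooling term.** Apply $\mathcal L$ to the second identity in (B4). Then eliminate $\varepsilon[D,K]$ using $\mathcal L[D,I]=2\varepsilon[D,K]+[H_{\rm FH},[D,I]]$. The result is

$$
\varepsilon^2I=\mathcal L^2I-2U\mathcal L[D,I]-4\mathcal LM+U[H_{\rm FH},[D,I]].
$$

We have $\mathcal LM=U[D,M]+[K,M]$, where $[K,M]$ is charged. By the Jacobi identity, the part of $[H_{\rm FH},[D,I]]$ that commutes with $\Delta$ is $2[D,M]$. Hence, with a charged operator $X$,

$$
\varepsilon^2I=\mathcal L^2I-2U[D,M]-2U\mathcal L[D,I]+X. \tag{B6}
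$$

Now apply $f(\mathcal L)$ with $f=\Pi^{-1/2}$. The functions $f$, $\omega f$ and $\omega^2f-1$ vanish at infinity. By (B3), the first term of (B6) becomes $I+o(1)$ and the last two become $o(1)$.

For the remaining term, write $[D,M]=M_{+}-M_{-}$, where $M_\pm$ is the part of $M$ that changes $D$ by $\pm1$. The operator $(\mathcal L\mp U)M_\pm=[K,M_\pm]$ is charged. Applying (B3) to the function $[f(\omega)-f(U)]/(\omega\mp U)$ gives $f(\mathcal L)M_\pm=f(U)M_\pm+o(1)$. Thus

$$
\varepsilon^4\big(I,\Pi(\mathcal L)^{-1}I\big)=\Big\|I-\frac{2U}{\sqrt{\Pi(U)}}[D,M]\Big\|^2+o(1). \tag{B7}
$$

**Evaluation.** For small $b$, the norm $\|K\|$ is bounded below. By Eqs. (B2), (B5) and (B7), the condition $Q=0$ forces $\beta\varepsilon^2=O(1)$. So $\beta\varepsilon\to0$, and all norms tend to their values in the infinite-temperature state.

In that state each orbital is independently occupied with probability $n/2$, and $v=\frac n2(1-\frac n2)$. Counting bonds and spins gives

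$$
\|I\|^2=4\|K\|^2=16\,dJ^2v .
$$

The off-diagonal part of $M$ is a hopping term between sites $j\ne l$ of the same sublattice. Its amplitude is $\pm J^2t_{jl}$, where $t_{jl}$ counts the two-step paths from $j$ to $l$. There are $2d$ sites with $t_{jl}=1$ and $2d(d-1)$ sites with $t_{jl}=2$. Hence $\sum_{l\neq j}t_{jl}^2=d(8d-6)$.

A given hop raises $D$ with probability $v^2$, and it lowers $D$ with the same probability. Including both spins,

$$
\|[D,M]\|^2=4d(8d-6)J^4v^2 .
$$

The operators $I$ and $[D,M]$ are orthogonal in this state, because only the first changes $\Delta$. Whenever $\varepsilon\to\infty$ and $\beta\varepsilon\to0$, we therefore have

$$
Q=\frac{8dJ^2v}{\varepsilon^4}\Big\{\beta\varepsilon^2\,[1+o(1)]-4\delta(1+\eta)+o(1)\Big\}, \tag{B8}
$$

with $\eta$ as in Eq. (12).

Steady states thus obey $\beta\varepsilon^2\to4\delta(1+\eta)$. Since $m=v\beta\varepsilon\,[1+o(1)]$, Eq. (3) gives the limits of $n_{\rm ph}$ and $gm$. Equation (B1) gives the limit of $T/g^2$.

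**Existence and stability.** Let $\varepsilon^2$ range between $\frac12$ and $\frac32$ times $8v\delta(1+\eta)\Lambda$. For large $g$, Eq. (B1) has a unique solution $\beta=[1+o(1)]/(2v\Lambda)$ in this range, with $\beta\varepsilon\to0$ and $m_\beta>0$. By Eq. (B8), $Q$ is negative at the lower end of the range and positive at the upper end.

The adiabatic susceptibility is

$$
\chi_S=\beta\min_{\alpha,\alpha'}\|\Delta-\alpha H_{\rm eff}-\alpha'N\|^2 .
$$

Choosing $\alpha=-1/h$ and $\alpha'=0$ gives $\Lambda\chi_S\le\Lambda\beta\|H_{\rm FH}\|^2/h^2\to0$. By Eq. (6), $E$ then decreases with $\varepsilon$. The drift therefore points into the range at both ends. Since $Q$ is analytic there, it has an attracting zero, which is a stable steady state. ∎
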